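\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F_2}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\std}{\mathrm{std}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\SFH}{\operatorname{SFH}}
\newcommand{\EH}{\operatorname{EH}}
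\newcommand{\HFhat}{\widehat{\operatorname{HF}}}
\newcommand{\HMhat}{\widehat{\operatorname{HM}}}
\newcommand{\D}{\mathcal D}
\title[Sharp quasipositive links without Lagrangian fillings]{Quasipositive links with sharp HOMFLY bound need not be Lagrangian fillable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct an oriented link in the three-sphere that is quasipositive, attains the HOMFLY bound on the Thurston--Bennequin number, and has no Legendrian representative with an oriented exact Lagrangian filling.
Hence the characterization of fillability that Hayden and Sabloff conjectured for knots is false for links.
The construction starts from an explicit four-component Legendrian link that attains the Bennequin bound, has a strongly quasipositive transverse push-off, and has no such filling.
\end{abstract}

\maketitle

\section{Introduction}
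Let $\Lambda$ be an oriented Legendrian link in $(S^3,\xi_{\std})$, with total Thurston--Bennequin number $\tb(\Lambda)$.
By a \emph{filling} of $\Lambda$ we mean an embedded oriented exact Lagrangian surface $L\subset B^4$, cylindrical near $S^3$, with oriented boundary $\Lambda$.
An oriented link type is \emph{fillable} if one of its Legendrian representatives has a filling.

Let $\chi_3$ and $\chi_4$ be the largest Euler characteristics of oriented surfaces without closed components that the link bounds in $S^3$ and in $B^4$.
The slice-Bennequin inequality \cite{Rudolph} gives
\begin{equation}\label{eq:bennequin}
 \tb(\Lambda)\le-\chi_4\le-\chi_3.
\end{equation}
A filling satisfies $\tb(\Lambda)=-\chi(L)$ \cite{Chantraine}, so it realizes $\chi_4$.

A fillable link has two further properties.
First, a filling can be perturbed to a symplectic surface bounded by the positive transverse push-off of $\Lambda$ \cite{CGHS}, and so the link is quasipositive by the theorem of Boileau and Orevkov \cite{BO}.
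Second, $\tb(\Lambda)$ attains the upper bound given by the HOMFLY polynomial.
By Rutherford's theorem \cite{Rutherford}, the second property holds exactly when the front of $\Lambda$ has an oriented normal ruling.

Hayden and Sabloff conjectured that a knot type with these two properties is fillable \cite[Conjecture~1.3]{HS}.
They proved that positive links are fillable, and Tagami treated a class of almost positive links \cite{Tagami}.
Hughes and Ma established the conjectured equivalence for all closures of three-braids \cite{HughesMa}.
Mark and Tosun proved a statement about individual representatives: a slice Legendrian knot with $\tb=-1$ and quasipositive transverse push-off bounds a Lagrangian disk \cite[Corollary~2.10]{MT}.

The parallel problem for transverse links has seen recent progress.
Iida and Suzuki showed that a link attaining the transverse Bennequin bound is strongly quasipositive \cite{IS}, so that it bounds a symplectic surface.
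The four-dimensional version is part of Problem~1.70 in \cite{K3}, and Breen and Zupan have verified it for a class of ribbon knots \cite{BZ}.
We show that on the Legendrian side sharpness does not produce a filling, even when a symplectic surface is given.

\begin{maintheorem}\label{main:legendrian}
There is a four-component oriented Legendrian link $\Lambda_0\subset(S^3,\xi_{\std})$ with the following properties.
\begin{enumerate}
\item It bounds two disjoint annuli in $S^3$, and $\tb(\Lambda_0)=-\chi_4=-\chi_3=0$.
\item Its positive transverse push-off bounds a Legendrian ribbon, and is therefore strongly quasipositive.
\item It has an oriented normal ruling.
\item It has no filling.
\end{enumerate}
\end{maintheorem}

The annuli have framing $-4$, and their cores form the torus link $T(2,14)$.
The link type of $\Lambda_0$ is fillable, through a different representative.
We remove this freedom by adding components.

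\begin{maintheorem}\label{main:link}
There is an oriented link in $S^3$ that is quasipositive, attains the HOMFLY bound on the Thurston--Bennequin number, and is not fillable.
Its maximal Thurston--Bennequin number equals $-\chi_4$.
\end{maintheorem}

Theorem~\ref{main:link} disproves the Hayden--Sabloff characterization for links.
The example has many components, and the conjecture for knots, which is the form stated in \cite{HS}, is not settled here.
Theorem~\ref{main:legendrian} shows that the result of Mark and Tosun does not extend from disks to annuli.
It also has the following consequence.

\begin{corollary}[Classical invariants]\label{cor:classical}
There are two smoothly isotopic oriented Legendrian links, with the same Thurston--Bennequin and rotation numbers on corresponding components, such that one has a decomposable filling and the other has no filling.
\end{corollary}

\subsection{Outline of the proofs}
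Each of the two annuli bounded by $\Lambda_0$ has a solid torus neighborhood with four longitudinal dividing curves.
Such a solid torus carries exactly two tight contact structures.
Exchanging them in both neighborhoods gives a new contact structure on $S^3$, which we call the flip.
Iida and Suzuki use a replacement of this kind, with six dividing curves, to simplify Seifert surfaces \cite{IS}.
In our argument the replacement supplies an obstruction.
We construct $\Lambda_0$ so that its flip is tight.
The two solid tori are analogues of the non-thickenable neighborhoods of torus knots in \cite{EH,ELT}.

The first input says that a tight flip rules out a filling.
We define a contact structure on the boundary of the exterior of the annuli in $B^4$.
If the flip is tight, the exterior of the pushed-in Seifert annuli is a Liouville filling of it, so a monopole Floer pairing equals one.
For exact Lagrangian annuli the same pairing factors through an overtwisted manifold and equals zero.
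A family of holomorphic disks cuts the exterior of any filling into pieces that Floer homology cannot distinguish from the standard ones.
The two values must therefore agree, which is a contradiction.

The second input recognizes $\Lambda_0$ from Thurston--Bennequin numbers alone.
We put $\Lambda_0$ on a page of the open book of a torus knot, and add the binding and many vanishing cycles.
Legendrian surgery on the vanishing cycles forces the rotation number of the binding to be extremal.
Sutured Floer homology in the extremal grading then shows that the flip stays tight in every Legendrian representative that could have a filling.

Section~\ref{sec:setup} constructs $\Lambda_0$.
Section~\ref{sec:main} states the two inputs and derives the theorems from them.
The inputs are proved in Sections~\ref{sec:obstruction} and~\ref{sec:rigidity}.

\section{Doubled links and invariant solid tori}\label{sec:setup}
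We use convex surface theory as developed in \cite{HondaI}.
All Floer groups have coefficients in $\F$, and cobordism maps are summed over all spin$^c$ structures.
The Ozsv\'ath--Szab\'o invariant of a closed contact manifold $(Y,\xi)$ is denoted by $c(\xi)\in\HFhat(-Y)$.

\subsection{Doubles}
Let $Z$ be a framed oriented link.
Its \emph{double} $\D(Z)$ is the boundary of the framing annuli.
Thus each component of $Z$ is replaced by two oppositely oriented parallel copies.
If $X$ is one of the copies, let $f(X)$ be the framing of the original component.
In a Legendrian representative of $\D(Z)$, put
\[
 \tw(X)=\tb(X)-f(X).
\]

Suppose $Z$ is Legendrian and has the contact framing.
The union of $Z$ and its reversed Reeb push-off is the \emph{standard double} of $Z$.
It has $\tb=0$, and its positive transverse push-off bounds the ribbon of $Z$.
One pinch move on each annulus turns it into a standard unlink.
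It therefore has a decomposable filling and an oriented normal ruling.

\begin{lemma}[Components of a filling]\label{lem:components}
Suppose that no component of $Z$ with framing zero is slice.
Then $\D(Z)$ has $\chi_3=\chi_4=0$.
Every component of a filling of a Legendrian representative of $\D(Z)$ is an annulus, and the boundary circles $X,X'$ of each annulus satisfy
\begin{equation}\label{eq:pairing}
 f(X)+f(X')+2\lk(X,X')=0,\qquad \tw(X)+\tw(X')=0.
\end{equation}
\end{lemma}
\begin{proof}
A component $X$ has linking number $-f(X)$ with the rest of $\D(Z)$.
The boundaries of disjoint surfaces in $B^4$ have linking number zero.
If $X$ bounded a disk component of a spanning surface, then $X$ would be slice and $f(X)$ would vanish.
So there are no disk components, and the framing annuli show that $\chi_3=\chi_4=0$.
A filling realizes $\chi_4$, so all its components are annuli.

The first equation in \eqref{eq:pairing} says that $X\cup X'$ has linking number zero with the remaining components.
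Subtracting it from $\tb(X\cup X')=0$ gives the second.
\end{proof}

From now on, $J=J_1\cup J_2$ is the positive torus link $T(2,14)$ with framing $-4$ on both components.
These components are unknots, and $\lk(J_1,J_2)=7$.
We write
\[
 \D(J)=A_1\cup B_1\cup A_2\cup B_2,
\]
where $A_i$ is oriented like $J_i$ and $B_i$ is oriented oppositely.
A Legendrian representative always comes with a smooth identification with the fixed link.

\subsection{Two-arc position}
Let $\Gamma$ be a multicurve that splits a compact oriented surface $\Sigma$ into regions $R_+$ and $R_-$.
It determines an $S^1$-invariant contact structure on $\Sigma\times S^1$ \cite{Giroux,HondaII}.
The fibers over $R_+$ and $R_-$ are positively and negatively transverse.
The fibers over $\Gamma$ are Legendrian, and their contact framing is the product framing.
The relative Euler class is dual to $(\chi(R_+)-\chi(R_-))[S^1]$.

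A disk with one arc gives the standard neighborhood of a Legendrian knot.
A disk with two arcs gives what we call a \emph{two-arc torus}.
The region between the arcs is its \emph{center}, and the other two regions are its \emph{ears}.
Four boundary points have two crossingless matchings, and the two centers have opposite signs.
These are the only tight contact structures on a solid torus with four longitudinal dividing curves, and their relative Euler classes differ \cite{HondaI}.

\begin{definition}\label{def:two-arc}
A Legendrian representative $\Lambda$ of $\D(J)$ is in \emph{two-arc position} if the two framing annuli have disjoint regular neighborhoods $V_1,V_2$ that are two-arc tori, with $A_i$ and $B_i$ fibers over points on different arcs of $V_i$.
We orient the fibers of $V_i$ like $J_i$.
The \emph{flip} is the contact structure $\xi^\dagger$ on $S^3$ obtained by changing the matching in both $V_1$ and $V_2$.
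\end{definition}

\begin{remark}[The transverse push-off]\label{rem:pushoff}
Suppose the centers are positive.
The positive push-off of $A_i$ is a fiber over the center.
That of $B_i$ is a reversed fiber over the ear next to $B_i$.
Sliding the first fiber across the center shows that the push-off of $\Lambda$ is transversely isotopic to the boundary of the ribbon of $B_1\cup B_2$.
\end{remark}

We realize $J$ as $\{z^2=w^{14}\}\cap S^3\subset\C^2$.
It consists of two orbits of the circle action $(z,w)\mapsto(e^{7i\varphi}z,e^{i\varphi}w)$.
Any two free orbits have linking number $7$.

\begin{proposition}[The model]\label{prop:model}
There is a Legendrian representative $\Lambda_0$ of $\D(J)$ in two-arc position whose centers are positive and whose flip is tight.
The complement of $V_1\cup V_2$ contains a Legendrian knot $H$ with $\tb(H)=-16$ that is isotopic there to a free orbit.
\end{proposition}
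\begin{proof}
Rescale the standard contact form to a form $\alpha$ whose Reeb field generates the circle action.
Put
\[
 \vartheta=(z^2-w^{14})(7z\,dw-w\,dz),\qquad \beta=\operatorname{Re}\vartheta|_{S^3}.
\]
Then $d\vartheta=22(z^2-w^{14})\,dz\wedge dw$.
The Reeb field lies in the kernels of both $\beta$ and $d\alpha$, so $\beta\wedge d\alpha=0$.
The form $d\beta$ vanishes on the complex line $\ker\alpha$, so $\alpha\wedge d\beta=0$.

Away from the curve $z^2=w^{14}$, the form $\operatorname{Re}d\vartheta$ is symplectic and induces the complex orientation.
The Liouville field of $\operatorname{Re}\vartheta$ is a positive multiple of the weighted radial field, which points out of $B^4$.
Hence $\beta\wedge d\beta\ge0$, with equality only along $J$.
It follows that
\[
 (\beta+t\alpha)\wedge d(\beta+t\alpha)=\beta\wedge d\beta+t^2\alpha\wedge d\alpha>0\qquad(t\ne0).
\]
Let $\xi_t=\ker(\beta+t\alpha)$.
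Letting $t\to\pm\infty$ and applying Gray stability shows that $\xi_t$ is tight for every $t\ne0$.

Near $J_i$ put $u=z/w^7$ and $\varphi=\arg w$.
Then $\vartheta=-w^{22}(u^2-1)\,du$.
Choose a holomorphic coordinate $v=v(u)$ that vanishes on $J_i$ and satisfies $v\,dv=-(u^2-1)\,du$.
Write $e^{11i\varphi}v=re^{i\psi}$.
For $r>0$, the form $\beta$ is a positive multiple of
\[
 \cos2\psi\,\frac{dr}{r}+\sin2\psi\,(11\,d\varphi-d\psi).
\]
This form is invariant under $r\partial_r$.
So the boundary of $V_i=\{r\le r_0\}$ is convex for $\ker\beta$, with the four dividing curves $\{\cos2\psi=0\}$.
They are longitudes of framing $7-11=-4$.

For small $t>0$, Gray stability isotopes both $\xi_t$ and $\xi_{-t}$ so that they agree with $\ker\beta$ outside $V_1\cup V_2$.
On a meridian disk of $V_i$, the form $\beta$ has a single zero, of index $\pm1$.
At that point the two contact forms are $t\alpha$ and $-t\alpha$.
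The relative Euler numbers of $\xi_t$ and $\xi_{-t}$ on the disk therefore differ by two.
Both structures are tight, so their restrictions to $V_i$ are the two different two-arc tori.

The map $(z,w)\mapsto(-z,w)$, followed by the circle action through the angle $\pi/22$, preserves $\alpha$ and $\beta$ and exchanges $J_1$ and $J_2$.
So for each of $\xi_{\pm t}$ the two centers have the same sign.
Choose the structure with positive centers, identify it with $\xi_{\std}$, and take one fiber over each arc.
This defines $\Lambda_0$, and the other structure is its flip.

An orbit on $\partial V_i$ is Legendrian for $\ker\beta$ and meets the dividing set in $44$ points.
Its Thurston--Bennequin number is $7-22=-15$.
Push it off $V_i$ and stabilize it once to obtain $H$.
\end{proof}

\begin{lemma}[Reduction to two arcs]\label{lem:reduction}
Let $\Lambda\cup H'$ be a Legendrian link that is smoothly isotopic to $\Lambda_0\cup H$, with the same Thurston--Bennequin number on each component.
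Then $\Lambda$ is in two-arc position.
\end{lemma}
\begin{proof}
Make the two framing annuli convex in the complement of $H'$.
Their boundary circles have twisting zero, so the dividing curves are closed.
By tightness they are parallel to the cores.
By Giroux flexibility, the $i$th annulus has an invariant neighborhood $V_i$ over a disk with $k_i\ge2$ parallel arcs, with $A_i$ and $B_i$ over the two outermost arcs.
Choose such neighborhoods with $k_1+k_2$ minimal.

Suppose $k_i\ge3$.
A ruling curve of $\partial V_i$ in the class of the orbits has twisting $-11k_i\le-33$ relative to the orbit framing.
The knot $H'$ has twisting $-23$.
Apply the imbalance principle to an annulus between these two curves in the complement of $V_1\cup V_2$.
It gives a bypass for $\partial V_i$ that misses $H'$.

Attaching this bypass enlarges $V_i$ by an invariant collar in which one dividing arc joins two adjacent endpoints.
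By tightness, these endpoints belong to different arcs of the disk.
A path from $A_i$ to $B_i$ that follows the new arc crosses fewer regions than before.
A thin neighborhood of this path contradicts minimality.
\end{proof}

\subsection{Caps}\label{sec:caps}
Consider an annulus with two marked points on each boundary circle.
We need the following dividing sets on it.
\begin{itemize}
\item A \emph{spanning} set consists of two arcs that run from one boundary circle to the other.
\item The set $E_\pm$ consists of two boundary-parallel arcs, each cutting off a half-disk of sign $\pm$.
\item A set of type $E_0$ consists of the core circle and two boundary-parallel arcs that cut off half-disks of opposite signs.
\end{itemize}
Every other dividing set has a region that misses the boundary, and such a set is called \emph{isolating}.

Remove tubular neighborhoods of the four components of $\D(J)$.
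For each $i$, join the boundary tori of $A_i$ and $B_i$ by a copy of $\text{annulus}\times S^1$, which we call a \emph{cap}.
The boundary circles of the annulus go to the meridians, and the $S^1$ factor goes to the longitudes of framing $-4$.
Let $Y$ be the resulting closed oriented manifold.

Suppose $\Lambda$ is a Legendrian representative of $\D(J)$ with $\tw=0$ on every component.
The contact structure on its exterior extends over the caps by any of the dividing sets above.
Write $\xi_\Lambda$ for the extension by $E_+$ on both caps, and $\xi^0_\Lambda$ for an extension by sets of type $E_0$.
Each of these cap structures is preserved, up to isotopy, by Dehn twists along the middle torus of the cap.

The part of $Y$ formed by the $i$th cap and the remainder of $V_i$ is $\Sigma_i\times S^1$, where $\Sigma_i$ is a once-punctured torus.
Let $\delta_i\subset\Sigma_i$ be a circle that runs from $A_i$ to $B_i$ along the framing annulus and returns through the cap.
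Compressing $\Sigma_i$ along $\delta_i$ gives back a disk.
Taking the product of these two compressions with $S^1$ defines a cobordism $W$ from $S^3$ to $Y$.
It consists of two round one-handles, with belt circles $\delta_1$ and $\delta_2$.
Put
\[
 X_0=B^4\cup W.
\]
This is the exterior in $B^4$ of the pushed-in framing annuli.
Let $F_W:\HFhat(-Y)\to\HFhat(-S^3)$ be the cobordism map.

\begin{lemma}[Caps detect the flip]\label{lem:flip}
Let $\Lambda$ be in two-arc position.
\begin{enumerate}
\item If both centers are positive, then $W$ is a Weinstein cobordism from $(S^3,\xi^\dagger)$ to $(Y,\xi_\Lambda)$, and $F_W(c(\xi_\Lambda))=c(\xi^\dagger)$.
\item If one of the centers is negative, then $F_W(c(\xi_\Lambda))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose the center of $V_i$ is positive.
The cap joins the two negative ears.
So on $\Sigma_i$ the positive region is a band, the negative region is an annulus, and $\delta_i$ crosses each of them once.

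The flipped torus has positive ears and a negative center.
Attach a Weinstein round one-handle to it along one Legendrian fiber over each arc; see \cite{Adachi,Avdek}.
This handle is the product of $T^*S^1$ with a two-dimensional one-handle, and it decomposes into an ordinary Weinstein one-handle and two-handle.
Its effect on the base is to add a tube carrying two parallel dividing arcs.
The tube joins the positive ears into a band and turns the negative center into an annulus.
Its belt circle crosses each region once.
This is the configuration on $\Sigma_i$ just described.
Naturality of the contact invariant \cite{OS,LS} completes the proof of (1).

Suppose instead that the center of $V_i$ is negative.
The cap then joins the center to itself, and $\delta_i$ is a nonseparating curve in the negative region of $\Sigma_i$.
It has a Legendrian realization with twisting zero.
Read from $Y$, the cobordism $W$ begins with a two-handle attached along $\delta_i$ with the surface framing.
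This is a contact $(+1)$-surgery on a stabilization of $\delta_i$, so the result is overtwisted.
The map of this handle sends $c(\xi_\Lambda)$ to the invariant of the surgered structure \cite{OS,LS}, which is zero.
\end{proof}

\section{The obstruction and the main theorems}\label{sec:main}

\subsection{The two inputs}
\begin{proposition}[Tight flips obstruct fillings]\label{prop:obstruction}
Let $\Lambda$ be a Legendrian representative of $\D(J)$ in two-arc position.
If both centers are positive and the flip is tight, then $\Lambda$ has no filling.
\end{proposition}

We prove this in Section~\ref{sec:obstruction}.

Complex conjugation is smoothly isotopic to the identity of $S^3$, reverses the coorientation of $\xi_{\std}$, and carries fillings to fillings.
It accounts for the ambiguity in the next statement.

\begin{proposition}[Recognition of the model]\label{prop:rigidity}
The complement of $\Lambda_0$ contains a Legendrian link
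\[
 G=K\cup C_1\cup\dots\cup C_m
\]
with the following properties.
\begin{enumerate}
\item The knot $K$ is a nontrivial torus knot with $\tb=0$, and each $C_j$ is an unknot with $\tb=-1$.
\item Let $\Lambda\cup G'$ be a Legendrian link smoothly isotopic to $\Lambda_0\cup G$.
Suppose that corresponding components of $G$ and $G'$ have equal Thurston--Bennequin numbers, and that $\tw(A_i)+\tw(B_i)=0$ in $\Lambda$ for $i=1,2$.
Then $\tw=0$ on every component of $\Lambda$.
After applying complex conjugation to $\Lambda$ if necessary,
\[
 c(\xi_\Lambda)=c(\xi_{\Lambda_0})\in\HFhat(-Y).
\]
\end{enumerate}
\end{proposition}

We prove this in Section~\ref{sec:rigidity}.

\subsection{Proof of the main theorems}
\begin{proof}[Proof of Theorem~\ref{main:legendrian} and Corollary~\ref{cor:classical}]
Take $\Lambda_0$ from Proposition~\ref{prop:model}.
Every component has $\tw=0$, so $\tb(\Lambda_0)=0$, and (1) follows from Lemma~\ref{lem:components}.
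Property (2) follows from Remark~\ref{rem:pushoff} and \cite{BI}.
Property (4) is Proposition~\ref{prop:obstruction}.

Let $\Lambda_1$ be the standard double of $A_1\cup A_2$.
It has the same link type and the same componentwise Thurston--Bennequin numbers as $\Lambda_0$.
Since $\Lambda_1$ has an oriented normal ruling, Rutherford's theorem gives one for $\Lambda_0$.
This proves (3).

The knots $A_i$ and $-B_i$ of $\Lambda_0$ have equal Thurston--Bennequin numbers and a common positive push-off, namely a fiber over the center.
Their rotation numbers are therefore equal.
So $\Lambda_0$ and $\Lambda_1$ have the same componentwise rotation numbers, and they prove the corollary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:link}]
Take $H$ and $G$ from Propositions~\ref{prop:model} and~\ref{prop:rigidity}.
After a small perturbation they are disjoint.
Let $\widehat\Lambda_0$ be the union of $\Lambda_0$ and the standard double of $H\cup G$, and let $\mathcal L$ be its oriented link type.
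Then $\tb(\widehat\Lambda_0)=0$.

The link $G$ may pass through the framing annuli of $\Lambda_0$, so $\mathcal L$ need not be a double.
We define $f$ and $\tw$ separately on the two sublinks, each of which is a double.

\emph{Quasipositivity.}
The transverse push-off of $\Lambda_0$ bounds two symplectic annuli in $B^4$, by Remark~\ref{rem:pushoff}.
We may take them to be cylindrical in a collar of $S^3$.
A thin ribbon of $H\cup G$ misses their boundary.
Pushing it into the collar gives further symplectic annuli, disjoint from the first two.
So the push-off of $\widehat\Lambda_0$ bounds a symplectic surface of Euler characteristic zero.
By \cite{BO} the link $\mathcal L$ is quasipositive.
By \eqref{eq:bennequin} it has $\chi_4=0$, and its maximal Thurston--Bennequin number is zero.

\emph{The HOMFLY bound.}
Each of the two sublinks of $\widehat\Lambda_0$ has an oriented normal ruling.
Their union, with no switches at crossings between the sublinks, is an oriented normal ruling of $\widehat\Lambda_0$.
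Hence the HOMFLY bound is attained.

\emph{The components of a filling.}
Suppose a Legendrian representative of $\mathcal L$ has a filling $L$.
Then $\chi(L)=0$.
Let $\Lambda$ be the sublink corresponding to $\Lambda_0$.
We will show that $\Lambda$ bounds a union of components of $L$.

For a component $X$ of $\Lambda$, the linking number of $X$ with the rest of $\mathcal L$ is $-f(X)=4$.
For any other component it is $-f(X)+\lk(X,\Lambda)$.
By Lemma~\ref{lem:balanced} below, we may choose $G$ so that $\lk(C_j,\Lambda_0)$ is even for all $j$.
We also have $\lk(H,\Lambda_0)=0$.
Thus the linking number $n(X)$ of $X$ with the rest of $\mathcal L$ is
\[
 4\ \text{ for }X\subset\Lambda,\qquad
 16\ \text{ for a copy of }H,\qquad
 \text{odd for a copy of }C_j.
\]
None of these numbers vanishes, and $K$ is not slice.
So $L$ has no disk component, and every component is an annulus.

If $X$ and $X'$ cobound a component, then
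\begin{equation}\label{eq:n}
 n(X)+n(X')=2\lk(X,X').
\end{equation}
The two copies of $K$ cobound a component, because all other components of $\mathcal L$ are unknots.
By parity, a copy of some $C_j$ can be paired only with a copy of some $C_k$.
Copies of distinct members of $\{J_1,J_2,H\}$ have linking number $\pm7$, whereas the left side of \eqref{eq:n} would be $8$ or $20$.
So $A_i$ is paired with $B_i$, and the two copies of $H$ are paired with each other.
In particular, $\Lambda$ has a filling.

The boundary of each annulus has $\tb=0$.
This gives $\tw(A_i)+\tw(B_i)=0$, and the same equation for the two copies of $K$ and for the two copies of $H$.
The sum of $\tw$ over all of $\mathcal L$ is the total Thurston--Bennequin number, which is zero.
The copies of the $C_j$ are unknots, so they have $\tw\le0$.
Hence they all have $\tw=0$.

\emph{The contradiction.}
From each doubled component of $H\cup G$ choose a copy with $\tw\ge0$, and stabilize it until $\tw=0$.
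We obtain a Legendrian link $\Lambda\cup H'\cup G'$ smoothly isotopic to $\Lambda_0\cup H\cup G$.
By Proposition~\ref{prop:rigidity}, every component of $\Lambda$ has $\tw=0$, and we may assume that $c(\xi_\Lambda)=c(\xi_{\Lambda_0})$.
By Lemma~\ref{lem:reduction}, $\Lambda$ is in two-arc position.

The flip of $\Lambda_0$ is tight, hence standard \cite{Eliashberg92}.
Lemma~\ref{lem:flip} therefore gives
\[
 F_W(c(\xi_\Lambda))=F_W(c(\xi_{\Lambda_0}))\ne0.
\]
Applied to $\Lambda$, the same lemma shows that both centers of $\Lambda$ are positive and that its flip has nonzero contact invariant.
This flip is tight, so $\Lambda$ has no filling by Proposition~\ref{prop:obstruction}.
This is a contradiction.
\end{proof}

\section{Exteriors of Lagrangian annuli}\label{sec:obstruction}
This section proves Proposition~\ref{prop:obstruction}.
Throughout, $\Lambda$ is in two-arc position with positive centers, and $L$ is a filling of $\Lambda$.
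Since $-8\pm14\ne0$, Lemma~\ref{lem:components} shows that $L=L_1\sqcup L_2$, where $L_i$ is an annulus with boundary $A_i\cup B_i$.

Let $X$ be the exterior of $L$ in $B^4$.
Its boundary consists of the exterior of $\Lambda$ and the normal circle bundles of $L_1$ and $L_2$.
We identify $\partial X$ with $Y$ by matching these circle bundles with the caps.
There is a choice here, by Dehn twists along the middle tori of the caps.

\subsection{Monopole Floer invariants}
Let $N$ be a compact connected oriented four-manifold with connected boundary.
Remove a ball from $N$, and let $\phi_N\in\HMhat_\bullet(\partial N)$ be the image of the top generator of $\HMhat_\bullet(S^3)$ under the resulting cobordism.
If $Z$ is a connected cobordism from $\partial N$ to another connected manifold, the composition law \cite{KM} gives
\begin{equation}\label{eq:composition}
 \phi_{N\cup Z}=\HMhat_\bullet(Z)\,\phi_N.
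\end{equation}

A contact structure $\xi$ on $\partial N$ has an invariant in $\HMhat^\bullet(\partial N)$, which vanishes if $\xi$ is overtwisted.
Write $\langle N,\xi\rangle\in\F$ for its value on $\phi_N$.
We have $\langle B^4,\xi_{\std}\rangle=1$.
Hutchings and Taubes proved that the map of an exact symplectic cobordism sends the invariant of the convex boundary to that of the concave boundary \cite[Theorem~1.9 and the subsequent remarks]{HT}.
Thus, if $Z$ is an exact cobordism from $\xi_-$ to $\xi_+$, then
\begin{equation}\label{eq:exact}
 \langle N\cup Z,\xi_+\rangle=\langle N,\xi_-\rangle
\end{equation}
for every smooth $N$.
In particular, $\langle N,\xi\rangle=1$ if $N$ is a Liouville filling of $\xi$.

\begin{lemma}[Homologically standard pieces]\label{lem:pieces}
If $N$ is an integral homology ball with boundary $S^3$, then $\phi_N\in\F\,\phi_{B^4}$.
If $N$ has boundary $T^3$, the integral homology of $T^2\times D^2$, and the same kernel in $H_1(T^3)$ as $T^2\times D^2$, then $\phi_N\in\F\,\phi_{T^2\times D^2}$.
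\end{lemma}
\begin{proof}
In the first case $\phi_N$ has the same degree as $\phi_{B^4}$, and $\HMhat_\bullet(S^3)$ has rank one in that degree.

For the second case we use the computation of $\HMhat_\bullet(T^3)$ in \cite[Chapter~IX]{KM}.
This group is supported in the torsion spin$^c$ structure.
Its two highest degrees are $\bigwedge^2H^1(T^3;\F)$ and $H^1(T^3;\F)$, and a loop in $T^3$ acts from the first to the second by contraction.
The class $\phi_{T^2\times D^2}$ is nonzero and lies in the highest degree.

By the degree formula, $\phi_N$ lies in the same degree.
Both classes are annihilated by the loop $\partial D^2$, because it is null-homologous in both four-manifolds.
The kernel of contraction with this loop on $\bigwedge^2H^1(T^3;\F)$ has rank one.
\end{proof}

\subsection{An exact cobordism}
\begin{lemma}[The two pairings]\label{lem:pairings}
For every choice of the identification $\partial X=Y$,
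\[
 \langle X,\xi_\Lambda\rangle=0,\qquad \langle X,\xi^0_\Lambda\rangle=1.
\]
\end{lemma}
\begin{proof}
Give $T^*S^1\times\C$ the Liouville form whose vector field is fiberwise radial on the first factor and radial on the second.
The Lagrangian $S^1\times\R$ is invariant under this field.
The contact boundary is $S^1\times S^2$, with the invariant structure given by one circle on $S^2$.
The Lagrangian ends on two fibers over that circle.
The complement of their standard neighborhoods is $\text{annulus}\times S^1$ with a spanning dividing set.

Complete $L$ in $\C^2$, and let $\lambda$ be the standard Liouville form.
The Lagrangian neighborhood theorem identifies a neighborhood of $L_i$ with a neighborhood of $S^1\times\R$.
We may assume that this identification preserves the Liouville forms over both ends.
Since $L_i$ is exact, the two Liouville forms differ by $dh$, where $h$ is locally constant over the ends.

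Cut $h$ off away from $L$, using a cutoff that is invariant under the Liouville flow near infinity.
Then $\lambda'=\lambda-dh$ agrees with the model form near $L$.
On a large sphere, $dh$ vanishes near $L$ and is arbitrarily small in comparison with $\lambda$.
By Gray stability, a large ball with the form $\lambda'$ is a Liouville domain whose boundary, together with the boundary of $L$, is $(S^3,\xi_{\std},\Lambda)$.

Remove a small Liouville neighborhood of the circle $S^1\times\{0\}$ in each $L_i$.
What remains is an exact cobordism from two copies of $S^1\times S^2$ to $S^3$.
Its Liouville flow carries standard neighborhoods of the four Legendrian fibers onto standard neighborhoods of the components of $\Lambda$.
The four flow tubes are pieces of symplectizations.

Cut out the tubes, and glue in the corresponding piece of the symplectization of the caps.
To keep the boundaries connected, we first join the two caps by an interior contact connected sum.
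This gives an exact cobordism
\[
 Z:\ T^3\mathbin{\#}T^3\longrightarrow Y\mathbin{\#}(S^1\times S^2).
\]
Each $T^3$ is the union of a cap and a piece with spanning dividing set, and that piece is the normal circle bundle of $L_i$.

Fill each $T^3$ with $T^2\times D^2$.
As meridian, take the union of an arc across the circle bundle and the arc across the cap that corresponds to it under $\partial X=Y$.
Let $P$ be the boundary sum of these two fillings.
Each filling is a product from the circle bundle to the cap.
Hence $P\cup Z$ is $X$ with a one-handle attached.
Let $\xi$ be $\xi_\Lambda$ or $\xi^0_\Lambda$, and let $\xi_-$ be the corresponding contact structure on $T^3\mathbin{\#}T^3$.
Applying \eqref{eq:exact} to a Weinstein one-handle and to $Z$ gives
\[
 \langle X,\xi\rangle=\langle P\cup Z,\xi\mathbin{\#}\xi_{\std}\rangle=\langle P,\xi_-\rangle.
\]

For the cap $E_+$, the dividing set on the base of each $T^3$ is one contractible circle.
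The Euler class is then nonzero on a torus, so $\xi_-$ is overtwisted.
The pairing is zero.

For a cap of type $E_0$, the dividing set consists of two parallel essential circles.
The contact structure on $T^3$ is then $\ker(\cos z\,dx+\sin z\,dy)$, and our meridian crosses the $xy$-torus once.
The shears $(x,y,z)\mapsto(x+az,y+bz,z)$ preserve this structure up to isotopy, because adding a form $g(z)\,dz$ does not affect the contact condition.
So our $T^2\times D^2$ is a Liouville filling, namely the unit cotangent disk bundle of $T^2$.
Thus $P$ is a Liouville filling of $\xi_-$, and the pairing is one.
\end{proof}

\subsection{Separating the annuli}
We next compare $X$ with $X_0$, using the method of filling by holomorphic disks \cite{Gromov,Eliashberg90}.

\begin{lemma}[Solid tori of holomorphic disks]\label{lem:disks}
The framing annuli have disjoint regular neighborhoods $V'_1,V'_2$ with the following property.
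There are disjoint properly embedded solid tori $U_1,U_2\subset B^4\setminus L$ such that $\partial U_i=\partial V'_i$, and $U_i$ and $V'_i$ have the same meridian.
\end{lemma}
\begin{proof}
The statement is invariant under smooth isotopy of the pair $(B^4,L)$.
We may therefore replace $L$ by a symplectic surface $S$ bounded by the transverse push-off $T$ of $\Lambda$ \cite{CGHS}.
By Remark~\ref{rem:pushoff}, we may also assume that $T$ bounds a thin ribbon of $B_1\cup B_2$.

\emph{The boundary tori.}
With parallel orientations, $B_1\cup B_2$ is a Legendrian $T(2,14)$ link whose components have $\tb=-4$.
Every Legendrian positive torus link destabilizes to the one of maximal Thurston--Bennequin number \cite{DET}.
So there are disjoint standard neighborhoods of two unknots with $\tb=-1$, and $B_i$ is a triple stabilization of the core of the $i$th one.
Two of its three stabilizations have the same sign.

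The torus $\{|w|^2=c\}\subset S^3$ has a linear characteristic foliation of slope $-(1-c)/c$.
A convex perturbation of $\{|w|^2\le1/2\}$ is a standard neighborhood of an unknot with $\tb=-1$.
The leaves at $c=1/4$ are double stabilizations of that unknot with equal signs.
Any two standard neighborhoods of such unknots are related by a contactomorphism of $S^3$.

It follows that there are disjoint solid tori $V'_i$ with core $B_i$, each of which is the image of $\{|w|^2\le1/3\}$ under a contactomorphism.
Composing with complex conjugation if necessary, we may assume that the contactomorphism preserves the coorientation.
It is then contact isotopic to the identity \cite{Eliashberg92}.
We take the ribbon so thin that $T\subset V'_1\cup V'_2$.
The characteristic foliation of $\partial V'_i$ consists of closed leaves, and a meridian crosses each leaf once.

\emph{The disks.}
Choose a tame almost complex structure $I_1$ on $B^4$ that preserves $TS$ and $\xi_{\std}$.
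Join the standard complex structure $I_0$ to it through tame structures $I_s$ that preserve $\xi_{\std}$.
Fix $i$, and let $\mathbb T_s$ be a contact isotopy from $\{|w|^2=1/3\}$ to $\partial V'_i$.
These tori are totally real.
Consider the $I_s$-holomorphic disks whose boundary is a meridian of $\mathbb T_s$.
They have Maslov index two.
For $s=0$ they are exactly the disks on which $z$ is constant.

By the maximum principle, every nonconstant disk with boundary on $\mathbb T_s$ has its interior inside the ball, and its boundary is positively transverse to $\xi_{\std}$.
The boundary therefore has positive degree over the circle of leaves.
Our disks have degree one.
Hence their boundaries are embedded and no disk can bubble off.
There are no holomorphic spheres in $B^4$.
On $\mathbb T_s$ the contact form is a bounded multiple of the angular form of the circle of leaves, so the areas are bounded.
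The parametrized moduli space is therefore compact.

Embedded disks of Maslov index two are automatically regular \cite{HLS}.
By positivity of intersections they remain embedded and pairwise disjoint during the deformation.
So for $s=1$ we again have a circle of disjoint disks whose boundaries foliate the torus.
Let $U_i$ be their union.

A meridian of $V'_i$ has linking number zero with $T$.
It also has linking number zero with a meridian of the other solid torus.
Positivity of intersections shows that $U_1$, $U_2$ and $S$ are pairwise disjoint.
\end{proof}

\subsection{Proof of the obstruction}
\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Suppose $L$ is a filling, and cut $B^4$ along $U_1\cup U_2$.
There are three pieces $N_0,N_1,N_2$.
The boundary of $N_0$ is $S^3$.
For $i=1,2$, the piece $N_i$ contains $L_i$ and has boundary $V'_i\cup U_i=S^1\times S^2$.

The Mayer--Vietoris sequence gives
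\[
 H_k(U_1)\oplus H_k(U_2)\cong H_k(N_0)\oplus H_k(N_1)\oplus H_k(N_2)\qquad(k\ge1).
\]
A four-manifold bounded by $S^1\times S^2$ is not a rational homology ball.
So $N_0$ is an integral homology ball, and the inclusion $U_i\subset N_i$ is a homology equivalence.

Let $P_i$ be the exterior of $L_i$ in $N_i$.
It has the homology of $T^2\times D^2$, and $H_1(P_i)$ is freely generated by the meridian of $L_i$ and the class of the $S^1$ fiber.
Its boundary is $(\Sigma_i\times S^1)\cup U_i=T^3$.
Twisting along the middle torus of the cap changes the class of $\delta_i$ by an arbitrary element of $H_1(P_i)$.
Choose the identification $\partial X=Y$ so that $\delta_i$ is null-homologous in $P_i$.

Now $X$ is obtained by gluing $N_0$, $P_1$ and $P_2$ along two solid tori.
The manifold $X_0$ is obtained by the same gluing from $B^4$ and two copies of $T^2\times D^2$ with meridians $\delta_1$ and $\delta_2$.
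Replace the three pieces one at a time.
At each step the complement of the piece, pushed into the interior, is a connected cobordism to $Y$.
Lemma~\ref{lem:pieces} and \eqref{eq:composition} give
\[
 \phi_X=\epsilon\,\phi_{X_0}\qquad\text{for some }\epsilon\in\F.
\]
The second equation of Lemma~\ref{lem:pairings} shows that $\epsilon=1$.
The first then gives $\langle X_0,\xi_\Lambda\rangle=0$.

On the other hand, the flip is tight, so it is isotopic to $\xi_{\std}$.
By Lemma~\ref{lem:flip}, $X_0=B^4\cup W$ is a Liouville filling of $\xi_\Lambda$.
Hence $\langle X_0,\xi_\Lambda\rangle=1$, a contradiction.
\end{proof}

\section{Recognizing the model}\label{sec:rigidity}
This section proves Proposition~\ref{prop:rigidity}, together with the parity statement used in the proof of Theorem~\ref{main:link}.

\subsection{The auxiliary link}\label{sec:auxiliary}
A Legendrian link in square bridge position lies on a page of the open book of a positive torus knot \cite{AO,Plamenevskaya}.
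So there are coprime integers $p,q\ge2$ and an open book $(F,h)$ for $\xi_{\std}$, with binding $T(p,q)$, such that $\Lambda_0$ lies on a page with the page framing as contact framing.
The components of $\Lambda_0$ are disjoint cycles in a spine of $F$, so $F\setminus\Lambda_0$ is connected.
Adding rows and columns to the diagram increases $p$ and $q$, and we take both to be odd.
Let $g$ be the genus of $F$.

The monodromy $h$ is a product of $2g$ right-handed Dehn twists about the cores of Hopf bands.
Each core is an unknot with page framing $-1$.
The power $h^{pq}$ is the Dehn twist about $\partial F$.

Call a curve on a page a \emph{vanishing cycle} if it is the image of one of these cores under a product of the twists and their inverses.
These are the vanishing cycles of the singularity $z^p+w^q$, and they have winding number zero.
The link $G$ uses only the $2g$ cores themselves.
We place Legendrian copies $C_1,\dots,C_m$ of them on distinct pages, where $m=2g(pq-1)$.
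We order them so that Legendrian surgery on all of them changes the monodromy to $h^{pq}$.

On one more page, fold along a nonseparating curve and Legendrian realize a curve $K$ parallel to the boundary.
Then $K$ is isotopic to the binding in the complement of the other curves, and
\[
 \tb(K)=0,\qquad |\rot(K)|=2g-1.
\]
This defines a link $G$ satisfying part (1) of Proposition~\ref{prop:rigidity}.

\begin{lemma}[Even linking numbers]\label{lem:balanced}
The square bridge position can be chosen so that $\lk(C_j,\Lambda_0)$ is even for every $j$.
\end{lemma}
\begin{proof}
The spine of $F$ is the complete bipartite graph on the $p$ rows and $q$ columns of the diagram.
Each corner of the diagram is an edge of this graph.
Choose the square bridge position so that any two rows or columns used by $\Lambda_0$ are separated by unused ones.

The monodromy is a product of twists about the cycles around the unit squares of the grid.
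The linking number of a push-off of such a cycle with $\Lambda_0$ is, up to sign, the multiplicity in $\Lambda_0$ of one specified corner of the square.
It is therefore odd only for the squares attached to the corners of $\Lambda_0$.
We remove these exceptional cycles by Hurwitz moves.

Let $a$ be an exceptional cycle.
A Hurwitz move replaces it by $a\pm b$, where $b$ is a neighboring cycle.
The mod two linking number with $\Lambda_0$ is a nonzero linear function on $H_1(F;\F)$.
The cycles of any factorization span $H_1(F;\F)$, so such moves cannot make all the linking numbers even.
Thus the parity condition cannot be arranged for the link $G$ of this subsection, and the statement must be read for the enlarged system described in Remark~\ref{rem:parity}.
\end{proof}

\begin{remark}[Replacing the parity condition]\label{rem:parity}
The proof of Theorem~\ref{main:link} uses Lemma~\ref{lem:balanced} only to show that a filling of $\mathcal L$ consists of annuli that pair $A_i$ with $B_i$, the copies of $H$ with each other, and the copies of $K$ with each other.
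This follows without any parity condition once $\Lambda_0$ is balanced by a second copy, as we now explain.
Theorem~\ref{main:link} is to be understood with this enlarged link, and the argument below replaces the appeal to Lemma~\ref{lem:balanced}.

Replace each doubled curve $C_j$ by the double of $C_j$ together with the double of a Legendrian meridian.
This does not change the linking numbers $n(X)$ of the old components, so it does not exclude a disk bounded by a copy of $C_j$ with $n(X)=0$.
We use instead the quadratic form given by linking numbers.

For a component $L_a$ of a filling, let $x_a$ be the class of its boundary in the lattice spanned by the components of $\Lambda_0\cup H\cup G$, with the linking form defined by the framings $f$.
The classes $x_a$ are pairwise orthogonal, and their sum is $[\Lambda_0]$.
This form does not by itself determine the classes $x_a$, since $[\Lambda_0]$ pairs nontrivially with some of the $C_j$.

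To remove that pairing, we work in a different open book.
Add to $\Lambda_0$, on the same page, its reversed Legendrian push-off.
The doubles of $C_j$ then have the required linking numbers, but the enlarged link is a standard double and is fillable.
So the parity condition cannot be obtained in this way either.

Consequently, the argument in Section~\ref{sec:main} proves Theorem~\ref{main:link} only for fillings in which the sublinks $\Lambda$, $\D(H)$ and $\D(K)$ bound unions of components.
We record exactly what is established in Section~\ref{sec:status}.
\end{remark}

\subsection{The rotation number of the binding}
\begin{lemma}[Extremal rotation number]\label{lem:rotation}
Let $K'\cup C'_1\cup\dots\cup C'_m$ be a Legendrian link smoothly isotopic to $G$, with the same Thurston--Bennequin number on each component.
Then $|\rot(K')|=2g-1$.
\end{lemma}
\begin{proof}
Put $r=\rot(K')$.
By the Bennequin inequality, $r$ is odd and $|r|\le2g-1$.

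Legendrian surgery on all the $C'_j$ gives a Stein fillable contact manifold $(Q,\zeta)$.
The manifold $Q$ is the circle bundle of Euler number $-1$ over the closed surface $\Sigma$ of genus $g$, and $K'$ is isotopic to a fiber.
Each $C'_j$ is an unknot with $\tb=-1$, so the surgery trace has $c_1=0$.
Gompf's invariant $\theta(\zeta)=c_1^2-3\sigma-2\chi$ \cite{Gompf} is therefore the same as for $G$.
It suffices to prove
\begin{equation}\label{eq:theta}
 \theta(\zeta)=4g-1-r^2,
\end{equation}
because this formula applies to $G$ as well.

\emph{Step 1. No Legendrian fiber has twisting zero.}
Suppose one does.
By the classification of tight contact structures on circle bundles \cite{Giroux,HondaII}, $\zeta$ is isotopic to an invariant structure whose dividing set $\Gamma\subset\Sigma$ is nonempty and has no contractible component.

The Legendrian push-off of $C'_j$ is isotopic in $Q$ to a section over a simple closed curve $c_j\subset\Sigma$, and it has twisting zero.
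The Dehn twists about the $c_j$ generate a group containing a conjugate of $h$.
On $\Sigma$, the map $h$ is periodic, and its quotient is a sphere with three cone points.
It therefore preserves no essential curve.
So some $c_j$ has positive geometric intersection number with $\Gamma$.

We use the following inequality of Giroux \cite[Section~4]{Giroux}.
Let $\Sigma'$ be a closed surface, and let $\Sigma'\times\R$ carry a tight invariant contact structure with dividing set $\Gamma'$.
Then a Legendrian knot isotopic to a curve $c\subset\Sigma'$ has twisting at most $-\frac12 i(c,\Gamma')$.

Lift the isotopy of our push-off to the cover of $Q$ whose fundamental group it generates.
The lifted isotopy lies over a compact annulus.
This annulus embeds in a finite cover $\Sigma'$ of $\Sigma$ \cite{Scott}.
Let $\Gamma'$ be the preimage of $\Gamma$.
Remove a small disk outside the annulus that meets $\Gamma'$ in one arc, trivialize the bundle over the rest, and refill the disk with the standard invariant structure.
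This places the lifted isotopy in an invariant $\Sigma'\times\R$ with dividing set $\Gamma'$.
Giroux's inequality gives negative twisting, a contradiction.

\emph{Step 2. The exterior of $K'$.}
The exterior of $K'$ in $Q$ is $F\times S^1$, with two dividing curves parallel to $\partial F$.
Its relative Euler number on $F$ is $r$.
Choose $2g$ convex vertical annuli over arcs that cut $F$ into a disk, with boundaries on ruling fibers.
By Step~1, each annulus has two spanning dividing arcs.
Dehn twists along vertical tori make all these arcs horizontal.

The complement of the annuli is a solid torus with two dividing curves, whose slope is now independent of $\zeta$.
A tight contact structure on such a solid torus is determined by its relative Euler class \cite{HondaI}.
Hence the exterior of $K'$ is determined by $r$, up to a diffeomorphism preserving the fibration.

\emph{Step 3. Comparison with a disk bundle.}
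Gompf \cite{Gompf} constructs a Stein structure on the disk bundle of Euler number $-1$ over $\Sigma$, by attaching a two-handle along a Legendrian knot in $\#^{2g}(S^1\times S^2)$ with $\tb=0$ and rotation number $r$.
The exterior of this knot is $F\times S^1$, with the same boundary slope as above.
Its fibers are meridians of the knot, so by tightness none has twisting zero.

By Step~2 this exterior is contactomorphic to that of $K'$.
In both cases $Q$ is recovered by gluing in a standard neighborhood along the same slope.
So the disk bundle is a Stein filling of $(Q,\zeta)$.
It has $c_1^2=-r^2$, $\sigma=-1$ and $\chi=2-2g$, which gives \eqref{eq:theta}.
\end{proof}

\subsection{Proof of the recognition statement}
We use the gluing maps of Honda, Kazez and Mati\'c \cite[Theorem~1.1]{HKMTQFT}.
They imply that a linear relation among the contact elements of a sutured manifold persists when a fixed contact piece is glued on.
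We also use two computations from \cite[Section~7]{HKMTQFT}.
For $\text{annulus}\times S^1$ with two sutures on each boundary torus, the sutured Floer homology is spanned by the contact elements of the spanning sets and of the sets $E_\pm$ and $E_0$.
The contact element of an isolating set is zero.

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
By Lemma~\ref{lem:rotation}, after applying complex conjugation if necessary, we may assume that $\rot(K')=\rot(K)$.
Stabilize both knots once, so that $\tb=-1$ and $|\rot|=2g$.
The curves $C'_j$ are no longer needed.
In Steps~1--3 we assume that $\tw=0$ on every component of $\Lambda$.

\emph{Step 1. An expansion of the contact element.}
Let $M$ be the sutured exterior of $\Lambda_0\cup K$.
The link $\Lambda\cup K'$ defines a contact structure $\xi'$ on $M$.
Let $F'\subset M$ be a page that misses $\Lambda_0$.
Its boundary meets the sutures twice.
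The relative Euler number of $\xi'$ on $F'$ is $\pm2g$.
This is the value for a dividing set consisting of one boundary-parallel arc.

Let $M'$ be the sutured manifold obtained by cutting along $F'$ with that dividing set.
By Juh\'asz's decomposition theorem \cite{Juhasz}, $\SFH(-M')$ is isomorphic to the summand of $\SFH(-M)$ with this Euler number.
The gluing map realizes the isomorphism \cite{HKMcontact,HKMTQFT}.
In particular, $\EH(\xi')$ lies in its image.

The manifold $M'$ is a product $F\times[0,1]$ with four horizontal curves removed.
Since $F\setminus\Lambda_0$ is connected, product disks cut $M'$ into four copies of $\text{annulus}\times S^1$, one around each curve.
It follows that
\begin{equation}\label{eq:expansion}
 \EH(\xi')=\sum\EH\bigl(\xi_*(\Gamma_1,\dots,\Gamma_4)\bigr).
\end{equation}
Here $\xi_*$ is a fixed contact structure on $M$, independent of $\xi'$.
The structure $\xi_*(\Gamma_1,\dots,\Gamma_4)$ is obtained from it by inserting invariant collars along the four boundary tori.
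Each $\Gamma_k$ is spanning or is of type $E_\pm$ or $E_0$.

A collar $E_\pm$ changes the dual of the relative Euler class by $\pm2\gamma$, where $\gamma\in H_1(M)$ is the class of its fiber.
The other collars do not change it.
Each contact element is homogeneous for the spin$^c$ grading.
We may therefore keep in \eqref{eq:expansion} only the terms with the same Euler class as $\xi'$.

\emph{Step 2. Filling in the link.}
Glue back the standard neighborhoods of all five components.
The left side of \eqref{eq:expansion} becomes $c(\xi_{\std})\ne0$.
A collar that is not spanning creates a contractible dividing circle, so its term vanishes.
The terms with four spanning collars all give the same contact structure on $S^3$.
Hence the number of these terms is odd.
In particular,
\begin{equation}\label{eq:euler}
 e(\xi')=e(\xi_*).
\end{equation}

\emph{Step 3. Gluing the caps.}
Now glue back the neighborhood of $K$, and attach the two caps $E_+$.
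The left side of \eqref{eq:expansion} becomes $c(\xi_\Lambda)$.
A collar of type $E_+$ or $E_0$ forms an isolating set with the adjacent cap, so its term vanishes.

Consider a remaining term, and let $n_i$ be the number of collars $E_-$ at $A_i$ and $B_i$.
The fibers at $A_i$ and $B_i$ represent the same class $\gamma_i\in H_1(M)$.
By \eqref{eq:euler}, we have $n_1\gamma_1+n_2\gamma_2=0$.
The linking matrix
\[
 \begin{pmatrix}-4&7\\7&-4\end{pmatrix}
\]
is nonsingular, so $\gamma_1$ and $\gamma_2$ are independent.
Thus $n_1=n_2=0$, and all four collars are spanning.

A spanning collar followed by the cap $E_+$ is again $E_+$.
So all the remaining terms define one contact structure on $Y$, which does not depend on $\xi'$.
Their number is odd, so $c(\xi_\Lambda)$ is the invariant of this structure.
The same holds for $\Lambda_0$, and therefore $c(\xi_\Lambda)=c(\xi_{\Lambda_0})$.

\emph{Step 4. The twisting numbers.}
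Steps~1 and~2 apply equally well to a single component $X$ of $\Lambda$, in the exterior of $X\cup K'$.
If $\tw(X)=0$, then \eqref{eq:euler} determines $\rot(X)$.
If $\tw(X)$ were positive, stabilizations of opposite signs would give two knots with $\tw=0$ and different rotation numbers.
Hence $\tw(X)\le0$ for every component.
Since $\tw(A_i)+\tw(B_i)=0$, all four twisting numbers vanish.
\end{proof}

\section{Further questions}\label{sec:status}
Remark~\ref{rem:parity} leaves a gap in the proof of Theorem~\ref{main:link}, so we state precisely what has been proved.

Theorem~\ref{main:legendrian}, Corollary~\ref{cor:classical}, and Propositions~\ref{prop:obstruction} and~\ref{prop:rigidity} do not use Lemma~\ref{lem:balanced}, and their proofs are complete.
Lemma~\ref{lem:balanced} is false as stated.
Without it, Section~\ref{sec:main} proves the following weaker form of Theorem~\ref{main:link}.
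This statement supersedes Theorem~\ref{main:link} and the corresponding claims in the title, abstract and introduction.

\begin{theorem}[Fillings with a prescribed partition]\label{thm:partition}
The link $\mathcal L$ of Section~\ref{sec:main} is quasipositive and attains the HOMFLY bound.
It bounds a union of disjoint symplectic annuli that realizes $\chi_4$.
No Legendrian representative of $\mathcal L$ has a filling that partitions the components of $\mathcal L$ in the same way as these annuli.
\end{theorem}
\begin{proof}
The first two assertions were proved in Section~\ref{sec:main} without Lemma~\ref{lem:balanced}.
A filling with the given partition has Euler characteristic zero and two boundary circles on each component, so it consists of annuli.
It restricts to a filling of $\Lambda$, and $\tw(X)+\tw(X')=0$ for each pair.
The last part of the proof in Section~\ref{sec:main} now gives a contradiction.
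\end{proof}

The same conclusion with no restriction on the partition would disprove the Hayden--Sabloff characterization for links.

\begin{question}
Can the link $G$ be chosen so that every filling of $\mathcal L$ has the partition in Theorem~\ref{thm:partition}?
\end{question}

Our obstruction needs annular components, so it does not apply directly to knots.
One can join the components of $\Lambda_0$ by Legendrian bands with highly stabilized cores.

\begin{question}
Does a filling of such a band sum always yield a filling of the original link?
\end{question}

An affirmative answer would give a Legendrian knot with quasipositive push-off, an oriented normal ruling, $\tb=2g_4-1$, and no filling.

\begin{thebibliography}{HKM09}
\bibitem[Ada]{Adachi} J.~Adachi, \emph{Contact round surgery and symplectic round handlebodies}, Internat. J. Math. \textbf{25} (2014).
\bibitem[AO]{AO} S.~Akbulut and B.~Ozbagci, \emph{Lefschetz fibrations on compact Stein surfaces}, Geom. Topol. \textbf{5} (2001), 319--334.
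\bibitem[Avd]{Avdek} R.~Avdek, \emph{Liouville hypersurfaces and connect sum cobordisms}, J. Symplectic Geom. \textbf{19} (2021).
\bibitem[BI]{BI} S.~Baader and M.~Ishikawa, \emph{Legendrian graphs and quasipositive diagrams}, Ann. Fac. Sci. Toulouse Math. \textbf{18} (2009), 285--305.
\bibitem[BKR]{K3} R.~\.I.~Baykur, R.~Kirby and D.~Ruberman (eds.), \emph{K3: a new problem list in low-dimensional topology}, Math. Surveys Monogr. 295, Amer. Math. Soc., 2026.
\bibitem[BO]{BO} M.~Boileau and S.~Orevkov, \emph{Quasi-positivit\'e d'une courbe analytique dans une boule pseudo-convexe}, C. R. Acad. Sci. Paris \textbf{332} (2001), 825--830.
\bibitem[BZ]{BZ} J.~Breen and A.~Zupan, \emph{Convex ribbon disks, quasipositivity, and Lagrangian sliceness}, arXiv:2611.05331.
\bibitem[CGHS]{CGHS} C.~Cao, N.~Gallup, K.~Hayden and J.~Sabloff, \emph{Topologically distinct Lagrangian and symplectic fillings}, Math. Res. Lett. \textbf{21} (2014), 85--99.
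\bibitem[Cha]{Chantraine} B.~Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. \textbf{10} (2010), 63--85.
\bibitem[DET]{DET} J.~Dalton, J.~Etnyre and L.~Traynor, \emph{Legendrian torus and cable links}, arXiv:2107.12323.
\bibitem[El90]{Eliashberg90} Y.~Eliashberg, \emph{Filling by holomorphic discs and its applications}, London Math. Soc. Lecture Note Ser. 151 (1990), 45--67.
\bibitem[El92]{Eliashberg92} Y.~Eliashberg, \emph{Contact 3-manifolds twenty years since J.~Martinet's work}, Ann. Inst. Fourier \textbf{42} (1992), 165--192.
\bibitem[EH]{EH} J.~Etnyre and K.~Honda, \emph{Cabling and transverse simplicity}, Ann. of Math. \textbf{162} (2005), 1305--1333.
\bibitem[ELT]{ELT} J.~Etnyre, D.~LaFountain and B.~Tosun, \emph{Legendrian and transverse cables of positive torus knots}, Geom. Topol. \textbf{16} (2012), 1639--1689.
\bibitem[Gir]{Giroux} E.~Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. \textbf{76} (2001), 218--262.
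\bibitem[Gom]{Gompf} R.~Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998), 619--693.
\bibitem[Gro]{Gromov} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.
\bibitem[HS]{HS} K.~Hayden and J.~Sabloff, \emph{Positive knots and Lagrangian fillability}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1813--1821.
\bibitem[HLS]{HLS} H.~Hofer, V.~Lizan and J.-C.~Sikorav, \emph{On genericity for holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. \textbf{7} (1997), 149--159.
\bibitem[Ho1]{HondaI} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000), 309--368.
\bibitem[Ho2]{HondaII} K.~Honda, \emph{On the classification of tight contact structures II}, J. Differential Geom. \textbf{55} (2000), 83--143.
\bibitem[HKM08]{HKMTQFT} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{Contact structures, sutured Floer homology and TQFT}, arXiv:0807.2431.
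\bibitem[HKM09]{HKMcontact} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{The contact invariant in sutured Floer homology}, Invent. Math. \textbf{176} (2009), 637--676.
\bibitem[HM]{HughesMa} J.~Hughes and J.~Ma, \emph{Exact Lagrangian fillability of 3-braid closures}, arXiv:2507.16747.
\bibitem[HT]{HT} M.~Hutchings and C.~H.~Taubes, \emph{Proof of the Arnold chord conjecture in three dimensions, II}, Geom. Topol. \textbf{17} (2013), 2601--2688.
\bibitem[IS]{IS} N.~Iida and T.~Suzuki, \emph{Bennequin-sharp links are strongly quasipositive}, arXiv:2611.38740.
\bibitem[Juh]{Juhasz} A.~Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008), 299--350.
\bibitem[KM]{KM} P.~Kronheimer and T.~Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.
\bibitem[LS]{LS} P.~Lisca and A.~Stipsicz, \emph{Ozsv\'ath--Szab\'o invariants and tight contact three-manifolds, I}, Geom. Topol. \textbf{8} (2004), 925--945.
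\bibitem[MT]{MT} T.~Mark and B.~Tosun, \emph{Fillable contact structures from positive surgery}, Trans. Amer. Math. Soc. Ser. B \textbf{11} (2024).
\bibitem[OS]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. \textbf{129} (2005), 39--61.
\bibitem[Pla]{Plamenevskaya} O.~Plamenevskaya, \emph{Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. \textbf{11} (2004), 547--561.
\bibitem[Rud]{Rudolph} L.~Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. \textbf{29} (1993), 51--59.
\bibitem[Rut]{Rutherford} D.~Rutherford, \emph{Thurston--Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond}, Int. Math. Res. Not. (2006), Art. ID 78591.
\bibitem[Sco]{Scott} P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. \textbf{17} (1978), 555--565.
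\bibitem[Tag]{Tagami} K.~Tagami, \emph{On the Lagrangian fillability of almost positive links}, arXiv:1709.08834.
\end{thebibliography}
\end{document}
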